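# A short proof of maximality for the ω-categorical limits of betweenness relations and D-relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almazaydeh, Braunfeld and Macpherson proved that the automorphism groups of the ω-categorical limits of betweenness relations and of D-relations are maximal-closed in the symmetric group. Their proof uses the classification of infinite primitive Jordan groups. We give an elementary proof for both structures at once, using only their definition as Fraïssé limits. We also prove their theorem on monadic NIP, orbit growth and well-quasi-ordering directly, in a stronger form.

## 1. Introduction

Let $\mathcal M$ be either the structure $\mathcal M_B$ of Bhattacharjee and Macpherson [4] or the structure $\mathcal M_D$ of Almazaydeh and Macpherson [3]. Write $M$ for its universe, $G$ for its automorphism group, and $L$ for its basic ternary relation. Section 2 gives the definitions.

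**Theorem A.** *Every subgroup of $\operatorname{Sym}(M)$ properly containing $G$ is highly transitive. Hence $G$ is maximal-closed in $\operatorname{Sym}(M)$.*

**Theorem B.** *Let $\mathcal N$ be any relational structure on $M$ with $L$ among its basic relations.*

1. *Some expansion of $\mathcal N$ by one unary predicate has the independence property. So $\mathcal N$ is not monadically NIP.*
2. *$\operatorname{Aut}(\mathcal N)$ has at least $k^{(1-o(1))k}$ orbits on $k$-sets.*
3. *The age of $\mathcal N$ is not well-quasi-ordered by embeddability.*

### Previous results

These statements contain the two main theorems of Almazaydeh, Braunfeld and Macpherson [2, Theorems 1.4 and 1.3]. I know of no other proofs of those theorems.

The proof of maximality in [2] starts from the Jordan property of $G$, which was established in [3, 4] using iterated wreath products. It applies the Adeleke–Macpherson classification of primitive Jordan groups [1] to a closed overgroup, and then excludes five families of possibilities. Three are excluded by lemmas of [4], one by the degree of transitivity, and limits of Steiner systems by an adaptation of [5]. The argument is written out for $\mathcal M_B$.

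For the second theorem, [2] passes to a larger language in which $\mathcal M$ is homogeneous, defines a $C$-relation with levels inside $\mathcal M$, and encodes permutations in it. That encoding gives $k^{(1/2-o(1))k}$ orbits on $k$-sets. The failure of well-quasi-ordering is proved for the homogeneous language. For $(M,L)$ it is stated as an expectation at the end of [2, Section 3].

### What is new

Our proof of Theorem A uses no classification theorem and no theory of Jordan groups. Every 4-subset of $M$ is either a *star* or a *split*. One finite configuration shows that an overgroup of $G$ which maps a star to a split is highly transitive (Section 3). The stars determine the structure (Section 4), and the theorem follows.

Theorem B is proved from two rules for adding a point to a finite $L$-structure. It improves the growth bound and confirms the expectation of [2] about $(M,L)$.

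From earlier work we use only the existence of the two Fraïssé limits, in the form stated in Section 2.3. The homogenizability and NIP results of [2, Proposition 1.1] are neither used nor reproved.

## 2. The structures

### 2.1 Towers

We use the word *tower* for the finite trees of $D$-sets of [3] and the finite trees of $B$-sets of [4].

A set of at most two points is a tower with no further data. A tower on a finite set $E$ with $|E|\ge 3$ consists, recursively, of the following.

- A graph-theoretic tree, the *root level*, with leaf set $E$ and no vertex of degree 2. Its inner vertices are *nodes*. Deleting a node $r$ partitions the leaves into the *branches* at $r$.
- One *special* branch at each node. The other branches are *ordinary*.
- For each node $r$, a tower on the set of ordinary branches at $r$, called the *tower above* $r$.

All trees occurring in this recursion are *levels* of the tower, and all their inner vertices are its *nodes*. A node $r$ is *below* every level and node of the tower above $r$. By taking unions, we regard the leaves and branches of every level as subsets of $E$.

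A point is *special at* $r$ if it lies in the special branch at $r$. A level *omits* a point if none of its leaves contains it. Equivalently, the point is special at some node below that level. A node *separates* a set of points if they lie in distinct branches at it. Three distinct leaves of a level are separated by exactly one node of that level, their *median*. Points in distinct leaves of a level lie in distinct ordinary branches at every node below that level.

In **case D**, all towers are allowed [3, Section 3].

In **case B**, we allow only towers in which every special branch is a single leaf of its level. Contracting the edges to the special leaves turns each level into a tree whose vertices are the former leaves, that is, a finite $B$-set of positive type. This gives the finite trees of $B$-sets of [4]; see also [6, Section 3].

Fix one of the two cases. From now on, "tower" means a tower allowed in that case. Every construction below preserves the condition of case B.

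### 2.2 Relations

Take three or four distinct points of a tower and start at the root level. As long as the points lie in distinct ordinary branches at a node of the current level, pass to the root level of the tower above that node. The level at which this process stops is the *level of* the triple or quadruple.

For a triple, exactly one of the three points is special at their median in this level. We say that this point is *chosen*, and write $L(a;b,c)$ if $a$ is chosen in $\{a,b,c\}$. The nodes separating a triple are exactly the medians met during the process.

For a quadruple there are two possibilities in its level.

- A node separates the four points, and one of them is special at it. The quadruple is then a **star**, with that node as *centre* and that point as *apex*.
- An edge has two of the points, say $a,b$, on one side and the other two, $c,d$, on the other. The quadruple is then a **split**, written $ab|cd$.

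Thus the level of a triple $abc$ omits $t$ exactly when $tabc$ is a star with apex $t$.

A tower is made into a relational structure as follows. Both languages contain $L$ and $L'$, where $L'(a;b,c;t)$ says that $L(a;b,c)$ holds and the level of $abc$ omits $t$.

In case D there are four further relations. The relation $S$ says $ab|cd$, and $S'$ says in addition that the level of this split omits a given point. The relations $R$ and $Q$ say that a triple satisfying $L$ has the same level as another such triple, or as a split, respectively.

In case B there are two further relations, $N$ and $S$, both of arity 4. A split $ab|cd$ has two medians in its level, those of $abc$ and of $acd$. Each may or may not have one of the four points in its special leaf. After contraction, the points form a path, a fork or an H, according as both medians, one or neither does. The relations $N$ and $S$ describe the forks and the H's. The paths are the remaining non-stars, and $L$ gives their order. So, given $L$ and $L'$, these two relations record exactly the splits and which triples in a split have the same level as the split.

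### 2.3 The limit

The structure $\mathcal M$ is the Fraïssé limit of the towers [3, 4]. It is countably infinite and ω-categorical, and has the following properties.

- **(F1)** Every finite subset of $M$ lies in a substructure that is a tower.
- **(F2)** If a tower $E\subset M$ is a substructure of a tower $E'$, then $E'$ embeds in $\mathcal M$ over $E$. In particular, every tower embeds in $\mathcal M$.
- **(F3)** Every isomorphism between towers in $\mathcal M$ extends to an element of $G$.

Sets of at most three points are towers, so $G$ is 2-transitive. Stars, apexes and splits can be read from the relations. Hence they make sense in $\mathcal M$ and can be computed in any tower containing the points concerned.

### 2.4 Four operations

**Transversals.** Choose one point from each ordinary branch at a node $r$. These points form a copy of the tower above $r$. Indeed, the process of Section 2.2 takes all their triples and quadruples through $r$, and none of the points is special at or below $r$.

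**Cones.** Let $E$ be a tower with at least two points. The *cone over $E$ with apex $p$* is the tower on $E\cup\{p\}$ whose root level has a single node, with special leaf $p$ and with $E$ as the tower above it. The relations on $E$ are unchanged. Every triple or quadruple containing $p$ stops at the root level with $p$ special, and all other levels omit $p$. Consequently, if a substructure $E'$ of $E$ is a tower, then $E'\cup\{p\}$ is the cone over $E'$. Every star is the cone over a triple.

**Insertion.** To *insert* a new point $t$ at a node $r$, attach it as an ordinary leaf to $r$ and to every node below $r$. Then replace the tower above $r$ by its cone, with the new branch as apex. The relations on the old points are unchanged. The old levels above $r$ omit $t$, but the level containing $r$ does not.

**Collapsing a branch.** This operation gives the following lemma.

**Lemma 1.** *Let $U$ be a branch at a node $r$ of a tower $E\subset M$, and let $x,x'\in U$. Then some element of $G$ fixes $E\setminus U$ pointwise and maps $x$ to $x'$.*

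*Proof.* At each node below $r$, the set $U$ is a union of ordinary branches. At $r$ and at each of these nodes, replace the branches making up $U$ by a single leaf $*$. Discard the nodes inside those branches and the towers above them. Every remaining node keeps its special branch and has at least three branches. So we obtain a tower $E/U$ on $(E\setminus U)\cup\{*\}$.

A triple or quadruple with at most one point in $U$ has no median among the discarded nodes. It therefore passes through the same levels in $E$ and in $E/U$, with the same outcome. Omission by the remaining levels is also unchanged. Hence $(E\setminus U)\cup\{x\}$ and $(E\setminus U)\cup\{x'\}$ are both copies of $E/U$, with $x$ and $x'$ in place of $*$. Apply (F3). ∎

## 3. Overgroups preserve stars

The two pairs of a split lie in disjoint branches, and by Lemma 1 the points of each pair are indistinguishable from outside their branch. For a star, we build an array in which every row distinguishes the first pair and every choice of one point from each row distinguishes the second. These two situations are incompatible.

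**Proposition 2.** *If $G\le H\le\operatorname{Sym}(M)$ and $H$ is not highly transitive, then $H$ maps stars to stars.*

*Proof.* For finite $A\subset M$, write $x\equiv_A x'$ if some element of $H$ fixes $A$ pointwise and maps $x$ to $x'$. Suppose that $h\in H$ maps a star with apex $p$ to a split. Name the other three points $y,u,v$ so that
$$h(p)h(y)\,|\,h(u)h(v).$$

*Step 1: two distinguishing towers.* Since $H$ is not highly transitive, there are a finite set $A$ and points $x,x'\notin A$ with $x\not\equiv_A x'$. Take a tower $E\subset M$ containing $A\cup\{x,x'\}$. By (F2), some $q\in M$ is the apex of a cone over $E$. The point $q$ cannot be equivalent over $A$ to both $x$ and $x'$, so we may assume $q\not\equiv_A x$. With $X=E\setminus\{x\}$, we have
$$q\not\equiv_X x. \tag{1}$$

By 2-transitivity, $u$ and $v$ are also inequivalent over some finite set containing neither of them. So there is a tower $F\subset M$ containing $y,u,v$ with
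$$u\not\equiv_{F\setminus\{u,v\}}v. \tag{2}$$
Put $B=F\setminus\{y,u,v\}$.

*Step 2: the array.* Define a tower $Z$ as follows. Its root level has a node $r$, adjacent to one further node $r_b$ for each $b\in B$. Each of these nodes has a new special leaf. The other leaves at $r$ are $y,u,v$. The other leaves at $r_b$ form a copy $X_b$ of the set $X$.

Above $r$ put the tower $F$, with the branch towards $r_b$ in the role of $b$. Above $r_b$ put the tower $E$, with the branch towards $r$ in the role of $x$. Taking transversals at $r_b$ and at $r$ gives:

- **(a)** Each $X_b\cup\{y\}$ is a copy of $E$, with $y$ in the role of $x$.
- **(b)** For any choice of points $z_b\in X_b$, the set $\{y,u,v\}\cup\{z_b:b\in B\}$ is a copy of $F$, with $z_b$ in the role of $b$.

The cone over $Z$ with apex $p$ extends our star $\{p,y,u,v\}$. By (F2) we may assume that this cone lies in $\mathcal M$. By (a), each $X_b\cup\{y,p\}$ is a copy of the cone over $E$. So (F3), with (1) and (2), gives
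$$p\not\equiv_{X_b}y\quad\text{for every }b\in B, \tag{3}$$
$$u\not\equiv_{\{y\}\cup\{z_b\,:\,b\in B\}}v\quad\text{for every choice of }z_b\in X_b. \tag{4}$$

*Step 3: the contradiction.* Take a tower in $\mathcal M$ containing $h(Z\cup\{p\})$. The two sides of an edge witnessing $h(p)h(y)|h(u)h(v)$ are disjoint branches. Apply Lemma 1 to each of them and pull back by $h$. We obtain disjoint sets $U\supseteq\{p,y\}$ and $V\supseteq\{u,v\}$ such that
$$p\equiv_{Z\setminus U}y\qquad\text{and}\qquad u\equiv_{Z\setminus V}v.$$
By (3), every $X_b$ contains a point $z_b\in U$. Then $\{y\}\cup\{z_b:b\in B\}$ lies in $Z\cap U\subseteq Z\setminus V$. So $u$ and $v$ are equivalent over this set, contradicting (4). ∎

## 4. The stars determine the structure

Related definability results appear in [3, Lemma 4.1] and [4, Section 5]. We need to start from the stars alone, viewed as unordered 4-sets.

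**Lemma 3.** *In a tower, let $ab|cd$ be a split with level $\ell$, and let $t$ be a fifth point. If $\ell$ omits $t$, then $t$ is the apex of a star with each triple from $\{a,b,c,d\}$. Otherwise, $tabc$ and $tacd$ are not both stars.*

*Proof.* Each node below $\ell$ has $a,b,c,d$ in distinct ordinary branches. This gives the first claim.

Suppose that $\ell$ does not omit $t$. Let $r$ and $r'$ be the medians of $abc$ and $acd$ in $\ell$. The centre of a star $tabc$ separates $abc$ and cannot be below $\ell$, so it is $r$ or lies above $r$. Hence $r$ separates $tabc$. Since $r'$ lies in the direction of $c$ from $r$, the points $t$ and $a$ lie in one branch at $r'$. But by the same argument, $r'$ would separate a star $tacd$. ∎

**Proposition 4.** *Every basic relation of $\mathcal M$ is definable without parameters from the set of stars.*

*Proof.* In Steps 1–4, the named points are distinct. We use (F2) to realize cones and insertions inside $\mathcal M$.

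**1. Splits.** *We have $ab|cd$ if and only if $abcd$ is not a star and there is a point $t$ such that $tabc$ and $tabd$ are stars but $tacd$ is not.*

Given such a $t$, Lemma 3 shows first that the level of $abcd$ does not omit $t$. It then rules out the pairings $ac|bd$ and $ad|bc$.

Conversely, suppose $ab|cd$, and let $r$ be the median of $abc$ in the level of this split. If one of $a,b,c$ is special at $r$, insert $t$ at $r$. Otherwise take $t$ in the special branch at $r$. In both cases $tabc$ and $tabd$ are stars with centre $r$. The level does not omit $t$, so $tacd$ is not a star by Lemma 3.

**2. Omission by a split.** *The level of $ab|cd$ omits $t$ if and only if $tabc$ and $tacd$ are stars.*

This is Lemma 3. In particular, such omission does not depend on the tower used.

**3. Apexes.** *The set $tabc$ is a star with apex $t$ if and only if, for some $d$, the set $abcd$ is a split whose level omits $t$.*

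"If" is Lemma 3. For the converse, rename $a,b,c$ so that $L(a;b,c)$ holds. Take the four-point tower whose root level has the split $ab|cd$ and special leaves $a$ and $c$. Its cone with apex $t$ extends the given star and supplies $d$.

**4. The relations $L$ and $L'$.** *We have $L(a;b,c)$ if and only if $a$ is the apex of a star $abcd$ for some $d$.*

"If" is immediate. For the converse, insert $d$ at the median of $abc$ in its level. Together with Step 3, this also defines $L'$.

**5. Equality of levels.** It remains to define equality of levels for those pairs of triples or splits for which the language records it. We claim that *the two levels are equal if and only if they omit the same points of $M$*. By Steps 2 and 3, this suffices.

"Only if" is clear. For the converse, suppose that the levels $\ell,\ell'$ are distinct in some tower. If a node of one is below the other, then a point special at that node is omitted by just one of them.

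Otherwise $\ell$ and $\ell'$ lie above distinct nodes $r$ and $r'$ of a single level. The level $\ell$ has at least three leaves, each a union of branches at $r$. So one of its leaves contains a point $x$ outside the branch at $r$ towards $r'$. Insert $t$ at the node immediately below $\ell$. Now $\ell$ omits $t$ but not $x$. Both $t$ and $x$ lie in the branch at $r'$ towards $r$, so $\ell'$ omits both or neither. Thus the two levels do not omit the same points. ∎

**Proof of Theorem A.** Suppose $H\ge G$ is not highly transitive. By Proposition 2 it preserves the set of stars, so $H=G$ by Proposition 4. A closed highly transitive group equals $\operatorname{Sym}(M)$, which gives maximality. ∎

In particular, $\operatorname{Aut}(M,L)=G$. So Theorem A holds for each of the languages used in [2].

## 5. Proof of Theorem B

As in [2], the source of complexity is the comparison of levels. We make this comparison directly with $L$. It suffices to treat $\mathcal N=(M,L)$, since all three conclusions pass to relational expansions.

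Let $A$ be a finite structure embeddable in $(M,L)$. The following one-point extensions of $A$ also embed.

- *Add an apex $p$.* The point $p$ is chosen in every triple containing it.
- *Add a pendant $x$ on a point $a\in A$.* The point $a$ is chosen in every triple containing both $a$ and $x$. In every other triple, $x$ behaves as $a$ would.

To see this, put $A$ inside a tower and take the cone. This supplies an apex. For a pendant, replace the leaf $a$ in the root level of the cone by a node with special leaf $a$ and ordinary leaf $x$.

A triple in a structure built by these moves is evaluated by looking at its newest point. If that point is an apex, it is chosen. If it is a pendant on a member of the triple, that member is chosen. If it is a pendant on some other point, replace it by that point and repeat.

### Parts 1 and 2

Start with any $m$ points $a_1,\dots,a_m$. For $j=1,\dots,m$ in turn, add an apex $p_j$ and then a pendant $x_{ij}$ on each $a_i$. Finally add an apex $p_{m+1}$. The evaluation rule gives
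$$L(a_i;x_{i'j'},p_j)\iff i=i'\text{ and }j\le j'.$$
Hence, for any subset $X$ of the $m^2$ pendants,
$$x_{ij}\in X\iff \exists x\in X\,\bigl(L(a_i;x,p_j)\wedge\neg L(a_i;x,p_{j+1})\bigr). \tag{5}$$

So one fixed formula, using a unary predicate $X$, can define any $m\times m$ bipartite graph between the points $a_i$ and the pairs $(p_j,p_{j+1})$. By compactness, this formula has the independence property in an expansion of some countable model of $\operatorname{Th}(M,L)$. By ω-categoricity, that model is isomorphic to $(M,L)$. This proves part 1.

For large $k$, put $m=\lfloor k/\log k\rfloor$ and $n=k-2m-1$. Consider the $\binom{m^2}{n}$ sets of size $k$ consisting of all the $a_i$, all the $p_j$, and $n$ pendants. By (5), such a set is determined by its isomorphism type together with the positions of the $2m+1$ points $a_i,p_j$. So at most $k^{2m+1}$ of these sets lie in one orbit. The number of orbits is therefore at least
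$$\binom{m^2}{n}k^{-2m-1}\ \ge\ \left(\frac{m^2}{k}\right)^{n}k^{-2m-1}\ =\ k^{(1-o(1))k}.$$
This proves part 2.

### Part 3

We encode a standard antichain of graphs. For $n\ge3$, let $T_n$ be a path on $n$ vertices with two extra leaves attached to each end. Its line graph consists of two triangles joined by a path with $n-2$ edges. None of these line graphs embeds in another.

Represent $T_n$ as the intersection graph of closed real intervals with distinct endpoints. For example, take $[4i,4i+5]$ for $1\le i\le n$, two disjoint intervals inside $(4,8)$, and two disjoint intervals inside $(4n+1,4n+5)$.

Build a structure $A_n$ by passing through the endpoints from left to right. At the left end of an interval $I$, add an apex $a_I$. At its right end, add a pendant $b_I$ on $a_I$ and then a pendant $c_I$ on $b_I$. Call $K_I=\{a_I,b_I,c_I\}$ a *cluster*, and order it by $a_I<b_I<c_I$. The evaluation rule gives:

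- **(i)** Among three points from different clusters, the one whose interval starts last is chosen.
- **(ii)** Let $u<v$ lie in $K_I$, and let $w\in K_J$ with $J\ne I$. Then $w$ is chosen in $uvw$ if $J$ lies entirely to the right of $I$. Otherwise $u$ is chosen.
- **(iii)** In $K_I$, the point $b_I$ is chosen.

Call a 6-set a *line* if $L$ restricts on it to the strict betweenness relation of a linear order.

**Claim.** *The lines of $A_n$ are exactly the sets $K_I\cup K_J$, where $I$ and $J$ are distinct intersecting intervals.*

*Proof.* If $I$ and $J$ intersect, then (ii) and (iii) show that $c_I,b_I,a_I,a_J,b_J,c_J$ is a line in this order.

Conversely, let $P$ be a line. Among the intervals whose clusters meet $P$, let $J$ start last, and let $w$ be the least point of $P\cap K_J$ in the cluster order. By (i) and (ii), $w$ lies between any two points of $P\setminus\{w\}$ from different clusters. Hence each side of $w$ in $P$ lies within one cluster. Since clusters have three points, the two sides have sizes 2 and 3 and lie in different clusters.

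Suppose a side lies in $K_I$ with $I\neq J$. The point $w$ is not between two points of that side, so by (ii), $I$ contains the left end of $J$. Since $T_n$ has no triangle, this cannot happen for both sides. So one side lies in such a $K_I$ and the other in $K_J$, and $P=K_I\cup K_J$. ∎

Thus the lines of $A_n$ correspond to the edges of $T_n$, and two lines meet exactly when the corresponding edges do. An embedding $A_m\to A_n$ maps lines injectively to lines, preserving intersection and disjointness. It therefore embeds the line graph of $T_m$ in that of $T_n$, which forces $m=n$. So the structures $A_n$ form an infinite antichain in the age of $(M,L)$. This completes the proof of Theorem B. ∎
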